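\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\fex}{f_{ex}}
\newcommand{\gex}{g_{ex}}
\newcommand{\X}{\chi_{\mu}}
\newcommand{\bb}{\beta_{\mu}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hardy}{\mathcal{H}^2}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[H\"older stability for the truncated Hilbert transform]{A short proof of
H\"older stability for the inversion of the truncated Hilbert transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tomography with truncated projections leads to the problem of finding a function
supported in an interval $\F$ from its Hilbert transform on a second interval $\G$
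that overlaps $\F$. Alaifari, Defrise and Katsevich showed that, under an $L^2$
bound on the function, the reconstruction inside the overlap is H\"older stable,
with an exponent given by a ratio of elliptic integrals. Their proof rests on the
asymptotics of the singular value decomposition.

In this paper we obtain their theorem from a single identity, found by multiplying
the Cauchy integral of the function by an explicit bounded analytic weight. No
spectral theory or asymptotic analysis is needed. The argument also improves the
bound by a logarithmic factor, and the resulting rate is optimal.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the stability of a one-dimensional inverse problem from
computerized tomography. By a formula of Gelfand and Graev \cite{gg},
backprojection of differentiated x-ray data produces the Hilbert transform of the
object along lines \cite{noo}. On a given line the object $f$ is supported in an
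interval $\F$, and its Hilbert transform becomes available on an interval $\G$. If
$\G$ covers $\F$, a classical formula recovers $f$ \cite{tricomi}. With truncated
projections $\G$ may contain only one endpoint of $\F$. One then tries to recover
$f$ in a region of interest (ROI) inside $\F\cap\G$.

Uniqueness for this configuration and a first stability estimate were obtained by
Defrise, Noo, Clackdoyle and Kudo \cite{defrise}, using analytic continuation.
Their estimate is expressed through the error in an auxiliary function rather than
the error in the data. Alaifari, Pierce and Steinerberger \cite{aps} proved
logarithmic stability on all of $\F$ for objects of bounded variation. For
disjoint intervals, logarithmic estimates that avoid the singular value
decomposition (SVD) are due to R\"uland \cite{ruland} and to Garc\'ia-Ferrero and
R\"uland \cite{gfr}.

The result that concerns us is the main theorem of Alaifari, Defrise and Katsevich
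\cite[Proposition 1]{main}. It bounds the $L^2$ error in the ROI by an explicit
power of the $L^2$ error in the data, assuming only a bound on $\|f\|_{L^2}$. The
only proof we know has several stages. The singular functions are identified as
eigenfunctions of a singular Sturm--Liouville problem on two intervals \cite{ak}.
Their asymptotics and those of the singular values are derived by matching WKB and
Bessel approximations \cite{adk}. Finally, their decay in the ROI is established
and the SVD series is estimated \cite{main}.

We give a direct proof, which uses none of these results. Write $H$ for the
Hilbert transform on the line. The function $Hf+if$ extends analytically to the
upper half-plane. We multiply it by a weight $e^{\tau w}$ that is large where data
are available, real on $\F\cap\G$, of modulus one on $\F\setminus\G$, and purely
imaginary outside $\F\cup\G$. The real part of the product is then controlled by
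the data and the prior bound, while its imaginary part on $\F\cap\G$ is
$e^{\tau w}f$. The two parts have the same $L^2$ norm, and this is the H\"older
estimate.

The ingredients are classical. Damping unknown boundary values by a high power of
an analytic function is the method of Carleman, Goluzin and Krylov (see
\cite{aizenberg}, and \cite{patil} for Hardy spaces). It also underlies the
three-lines theorem; see \cite{trefethen} for its use in analytic continuation. A
factor that exchanges real and imaginary parts on a portion of the line is the
usual device for inverting the finite Hilbert transform. The function $w$ is the
Schwarz--Christoffel map onto a rectangle. Up to normalization it is the WKB phase
of \cite{adk,main}, and related integrals occur in the Riemann--Hilbert analysis
of \cite{bkt}. What we add is the observation that, for half-integer $\tau$, the
one weight $e^{\tau w}$ performs both the damping and the exchange.

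\textbf{Remark.} The complete proof consists of Section \ref{ind} and the short
appendix. The remaining sections contain consequences and a matching lower bound.
We do not reprove the statements of \cite{main} about the singular functions and
the truncated SVD, or its logarithmic estimate on the whole of $\F$.

\section{The truncated Hilbert transform}

Let $a_1<a_2<a_3<a_4$, $\F=(a_2,a_4)$ and $\G=(a_1,a_3)$. Functions given on an
interval are extended by zero, and $\|\cdot\|$ is the norm of $L^2(\R)$. We put
\begin{equation*}
(Hu)(x)=\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac{u(y)\,dy}{y-x},
\qquad H_Tf=\one_\G\,Hf\quad\text{for } f\in L^2(\F).
\end{equation*}
Fix any $\mu$ with $0<\mu<a_3-a_2$. The ROI is the interval $(a_2,a_3-\mu)$, and
$\X$ is its indicator function. With $P(x)=\prod_{j=1}^4(x-a_j)$, the constants of
\cite{main} are
\begin{equation*}
K_-=\int_{a_1}^{a_2}\frac{dt}{\sqrt{-P(t)}},\qquad
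\alpha=\frac{\pi}{K_-}\int_{a_2}^{a_3}\frac{dt}{\sqrt{P(t)}},\qquad
\bb=\frac{\pi}{K_-}\int_{a_3-\mu}^{a_3}\frac{dt}{\sqrt{P(t)}},
\end{equation*}
so that $0<\bb<\alpha$. Taking $\arg(t-a_j)\in[0,\pi]$, we define
\begin{equation}
w(z)=\frac{\pi}{K_-}\int_{a_3}^{z}\ \prod_{j=1}^4(t-a_j)^{-1/2}\,dt,
\qquad \im z\ge0.
\label{wdef}
\end{equation}
The Hardy space $\Hardy$ consists of the functions $\Psi$ analytic in $\im z>0$
with $\sup_{y>0}\|\Psi(\cdot+iy)\|<\infty$. We identify them with their boundary
values. Three properties will be used:
\begin{itemize}
\item[--] H1: $\|Hu\|=\|u\|$ and $H(Hu)=-u$ for all $u\in L^2(\R)$.
\item[--] H2: For real $u,v\in L^2(\R)$, one has $v+iu\in\Hardy$ if and only if
$v=Hu$, or equivalently $u=-Hv$.
\item[--] H3: The function $w$ is analytic for $\im z>0$, and bounded and
continuous for $\im z\geq0$. On $[a_2,a_3]$ it is real and decreases from $\alpha$
to $0$, with $w'=-\pi/(K_-\sqrt P)$ in the interior and $w(a_3-\mu)=\bb$. On the
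rest of the line,
\begin{equation*}
\re w=\alpha\ \text{ on }(a_1,a_2),\qquad
\re w=0\ \text{ on }(a_3,a_4),\qquad
\im w=-\pi\ \text{ on }\R\setminus(a_1,a_4).
\end{equation*}
\end{itemize}
The first two are the basic $L^2$ theory of the Hilbert transform
\cite[Chapter V]{titchmarsh}. The third is read off from the integrand in
(\ref{wdef}); see Lemma \ref{lemma1} in the appendix.

\section{Inversion of the truncated Hilbert transform: stability under an $L^2$ bound}

Let $\fex\in L^2(\F)$ be the unknown object and $\gex=H_T\fex$. We are given
numbers $\delta,E>0$ and data $g\in L^2(\G)$ such that $\|g-\gex\|\le\delta$ and
$\|\fex\|\le E$. As in \cite{miller,main}, a function is called \emph{admissible}
if it belongs to
\begin{equation*}
\mathcal S=\{f\in L^2(\F):\ \|H_Tf-g\|\le\delta,\ \|f\|\le E\}.
\end{equation*}

\subsection{A bound for all admissible solutions}\label{ind}

\begin{proposition}\label{prop1}
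There is a constant $C_\mu$, depending only on $a_1,\dots,a_4$ and $\mu$, such
that for $\delta\le e^{-\alpha}E$ and all $f_a,f_b\in\mathcal S$,
\begin{equation}
\|\X(f_a-f_b)\|\le2\,\omega(\delta,E),\qquad
\omega(\delta,E):=e^{\bb}E\Big(\frac\delta E\Big)^{\bb/\alpha}
\min\Big\{\sqrt3,\ \frac{C_\mu}{\sqrt{\log(E/\delta)}}\Big\}.
\label{bound}
\end{equation}
In particular, for any positive constants $A,B_\mu,V_\mu,N_\mu$ and all
sufficiently small $\delta/E$,
\begin{equation}
\|\X(f_a-f_b)\|\le\frac{2\delta e^{\alpha N_\mu}}{A}
+2EB_\mu\Big\{\frac{\delta}{AV_\mu E}\Big\}^{\bb/\alpha}
\frac{\alpha}{(\alpha-\bb)\sqrt{e^{2\bb}-1}},
\label{adkbound}
\end{equation}
and every rule that selects an element of $\mathcal S$ is a regularization method
on $(a_2,a_3-\mu)$.
\end{proposition}

Proposition 1 of \cite{main} is the second assertion, for particular constants
$A,B_\mu,V_\mu,N_\mu$ obtained from the SVD.

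\begin{proof}
Put $f=(f_a-f_b)/2$. It suffices to show that every $f\in L^2(\F)$ satisfies
\begin{equation}
\|H_Tf\|\le\delta,\quad\|f\|\le E\qquad\Longrightarrow\qquad
\|\X f\|\le\omega(\delta,E).
\label{single}
\end{equation}
Let $L=\log(E/\delta)\geq\alpha$, and let $\tau$ be the largest of the numbers
$\frac12,\frac32,\frac52,\dots$ that does not exceed $L/\alpha$. Since
$\tau\le L/\alpha<\tau+1\le3\tau$, we have
\begin{equation}
e^{\alpha\tau}\delta\le E,\qquad
e^{-\bb\tau}\le e^{\bb}(\delta/E)^{\bb/\alpha},\qquad
\tau\ge L/(3\alpha).
\label{tau}
\end{equation}

\emph{The identity.} Suppose first that $f$ is real. Then $Hf+if\in\Hardy$ by H2.
As $e^{\tau w}$ is bounded and analytic, also $(Hf+if)e^{\tau w}\in\Hardy$. The
real part of this product is
\begin{equation}
r=Hf\cdot\re e^{\tau w}-f\cdot\im e^{\tau w},
\label{rdef}
\end{equation}
so its imaginary part is $-Hr$, again by H2. On $(a_2,a_3)$ the weight is real and
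the imaginary part equals $e^{\tau w}f$. Hence
\begin{equation}
f=-e^{-\tau w}Hr\qquad\text{a.e. on }(a_2,a_3).
\label{identity}
\end{equation}
By linearity the same holds for complex $f$, with $r$ defined by (\ref{rdef}).

\emph{The H\"older bound.} We examine $r$ with the help of H3.
\begin{itemize}
\item[--] Outside $(a_1,a_4)$ we have $f=0$, and $\re e^{\tau w}=0$ because
$\cos\pi\tau=0$. Thus $r=0$.
\item[--] On $\G$ we have $r=H_Tf\cdot\re e^{\tau w}$, because $f=0$ on
$(a_1,a_2)$ and $w$ is real on $(a_2,a_3)$. Thus $|r|\le e^{\alpha\tau}|H_Tf|$.
\item[--] On $(a_3,a_4)$ we have $|e^{\tau w}|=1$. Thus $|r|^2\le|Hf|^2+|f|^2$.
\end{itemize}
By H1 and (\ref{tau}),
\begin{equation}
\|Hr\|^2=\|r\|^2\le e^{2\alpha\tau}\delta^2+2E^2\le3E^2.
\label{rbound}
\end{equation}
Since $w\ge\bb$ in the ROI, (\ref{identity}) gives
$\|\X f\|\le\sqrt3\,Ee^{-\bb\tau}$. By (\ref{tau}), this is the first of the two
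bounds contained in (\ref{single}).

\emph{The logarithmic factor.} The inequality $w\ge\bb$ is wasteful except near
the endpoint $b=a_3-\mu$, and $Hr$ cannot concentrate there because $r$ is small
near $b$. To use this, set
\begin{equation*}
d=\tfrac14\min\{\mu,\,b-a_2\},\qquad
\gamma=d\min_{[b-3d,\,b]}|w'|>0,\qquad
J=(b-2d,\,b+d)\subset(a_2,a_3).
\end{equation*}
As $w$ decreases on $(a_2,a_3)$, with slope at most $-\gamma/d$ on $[b-3d,b]$,
\begin{gather*}
w\ge\bb+\gamma\ \text{ on }(a_2,b-d),\qquad w\le\alpha-\gamma\ \text{ on }J,\\
w(x)\ge\bb+\gamma(b-x)/d\ \text{ on }(b-d,b).
\end{gather*}
Split $r=r_1+r_2$ with $r_1=\one_Jr=\one_Je^{\tau w}H_Tf$. Then
\begin{equation}
\|r_1\|\le e^{(\alpha-\gamma)\tau}\delta\le Ee^{-\gamma\tau}.
\label{r1bound}
\end{equation}
If $x\in(b-d,b)$, then $r_2$ vanishes on $(x-d,x+d)$, and the Cauchy--Schwarz
inequality gives $|Hr_2(x)|\le\pi^{-1}\sqrt{2/d}\,\|r\|\le E/\sqrt d$. Therefore,
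by (\ref{identity}),
\begin{align*}
\|\X f\|&\le\|e^{-\tau w}Hr\|_{L^2(a_2,b-d)}+\|e^{-\tau w}Hr_1\|_{L^2(b-d,b)}
+\|e^{-\tau w}Hr_2\|_{L^2(b-d,b)}\\
&\le Ee^{-\bb\tau}\Big\{\sqrt3\,e^{-\gamma\tau}+e^{-\gamma\tau}
+\Big(\frac1d\int_0^\infty e^{-2\gamma\tau t/d}\,dt\Big)^{1/2}\Big\}
\le\frac{2+\sqrt3}{\sqrt{2\gamma\tau}}\,Ee^{-\bb\tau},
\end{align*}
where the last step uses $e^{-s}\le(2s)^{-1/2}$. Together with (\ref{tau}) this
proves (\ref{single}), and hence (\ref{bound}), with $C_\mu=5\sqrt{\alpha/\gamma}$.

The last term of (\ref{adkbound}) has the form $2cE(\delta/E)^{\bb/\alpha}$ with
$c>0$ independent of $\delta$ and $E$. So (\ref{adkbound}) follows from
(\ref{bound}) as soon as $L\ge\max\{\alpha,(e^{\bb}C_\mu/c)^2\}$. Finally,
$\fex\in\mathcal S$, so the error in the ROI of any admissible solution is at most
$2\omega(\delta,E)$, which tends to zero with $\delta$.
\end{proof}

\textbf{Remarks.}
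\begin{itemize}
\item[--] The exponent $\bb/\alpha$ already follows from (\ref{identity}) and
(\ref{rbound}). The logarithmic factor serves to recover the constant in
(\ref{adkbound}) as well: in \cite{main} one may take $B_\mu=(\pi N_\mu)^{-1/2}$
with $N_\mu$ arbitrarily large.
\item[--] In the proof in \cite{main}, how small $\delta$ must be depends on the
index from which the SVD asymptotics apply. The threshold found above is a
different one. The range of validity and the constants of (\ref{bound}) are
explicit.
\end{itemize}

\subsection{Two reconstruction methods}

We keep the assumption $\delta\le e^{-\alpha}E$. For small $\delta$, the first
corollary contains the error bound of \cite[Corollary 2]{main}.

\begin{corollary}[Tikhonov regularization]
Let $f_\eta$ minimize $\|H_Tf-g\|^2+\eta\|f\|^2$ over $L^2(\F)$, with
$\eta=\delta^2/E^2$. Then $\|\X(f_\eta-\fex)\|\le(1+\sqrt2)\,\omega(\delta,E)$.
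\end{corollary}

\begin{proof}
The functional is at most $2\delta^2$ at $\fex$. Hence
$\|H_Tf_\eta-g\|\le\sqrt2\,\delta$ and $\|f_\eta\|\le\sqrt2\,E$, and
(\ref{single}) applies to $(f_\eta-\fex)/(1+\sqrt2)$.
\end{proof}

Dropping the unknown part of $r$ from (\ref{identity}) gives a reconstruction in
closed form.

\begin{corollary}[Explicit inversion]
With $\tau$ as in (\ref{tau}), the function
\begin{equation*}
f_\tau(x)=-\frac{e^{-\tau w(x)}}{\pi}\ \mathrm{p.v.}\!\int_{a_1}^{a_3}
\frac{g(y)\,\re e^{\tau w(y)}}{y-x}\,dy,\qquad x\in(a_2,a_3),
\end{equation*}
satisfies $\|\X(f_\tau-\fex)\|\le\omega(\delta,E)$.
\end{corollary}

\begin{proof}
Let $r_{ex}$ be the function (\ref{rdef}) for $\fex$, and put
$r=r_{ex}-\one_\G\,g\re e^{\tau w}$. Then $\fex-f_\tau=-e^{-\tau w}Hr$ on
$(a_2,a_3)$. We have $r=(\gex-g)\re e^{\tau w}$ on $\G$ and $r=r_{ex}$ elsewhere.
So $r$ satisfies (\ref{rbound}) and (\ref{r1bound}), which are the only facts
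about $r$ used above to estimate $e^{-\tau w}Hr$.
\end{proof}

\section{Inversion of the truncated Hilbert transform: stability under a TV bound}

Now replace the prior bound on the norm by a bound $\kappa>0$ on the total
variation. Following \cite{main}, the admissible set becomes
\begin{equation*}
\mathcal S_{TV}=\{f\in BV(\F):\ \|H_Tf-g\|\le\delta,\ |f|_{TV}\le\kappa,\
f(a_2)=f(a_4)=0\}.
\end{equation*}

\begin{proposition}\label{prop2}
Let $c>0$ be arbitrary. If $\delta/\kappa$ is sufficiently small, then all
$f_a,f_b\in\mathcal S_{TV}$ satisfy
\begin{equation*}
\|\X(f_a-f_b)\|\le c\,\kappa^{1-\bb/\alpha}\,\delta^{\bb/\alpha}.
\end{equation*}
\end{proposition}

\begin{proof}
Every $f\in\mathcal S_{TV}$ satisfies $|f|\le\kappa$, so
$\mathcal S_{TV}\subset\mathcal S$ with $E=\kappa\sqrt{a_4-a_2}$. Apply
(\ref{bound}), in which the minimum tends to zero as $\delta/\kappa\to0$.
\end{proof}

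Since $c$ is arbitrary, this contains \cite[Proposition 2]{main}.

\section{Sharpness of the rate in (\ref{bound})}

The function $w$ also shows that neither the exponent nor the logarithm in
(\ref{bound}) can be improved. The test functions below imitate the WKB form of
the singular functions in \cite[Lemma 1]{main}, but that lemma is not used.

\begin{proposition}\label{prop3}
There is $c_\mu>0$, depending only on $a_1,\dots,a_4$ and $\mu$, such that whenever
$0<\delta\le e^{-\alpha}E$, some $f\in L^2(\F)$ satisfies $\|H_Tf\|\le\delta$,
$\|f\|\le E$ and
\begin{equation*}
\|\X f\|\ge c_\mu\,\frac{E\,(\delta/E)^{\bb/\alpha}}{\sqrt{\log(E/\delta)}}.
\end{equation*}
\end{proposition}

\begin{proof}
For an integer $n\ge1$ let $\Psi(z)=e^{-nw(z)}\prod_j(z-a_j)^{-1/4}$, with
arguments in $[0,\pi]$. Since $w$ is bounded, $|P(x+iy)|\ge|P(x)|$ and
$M^2:=\int_\R|P|^{-1/2}<\infty$, we have $\Psi\in\Hardy$. By H3, $\Psi$ is real
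outside $[a_1,a_4]$ and purely imaginary on $(a_2,a_3)$. Thus $\im\Psi=f_n+h_n$,
where $f_n$ is supported in $\F$ and $h_n$ in $(a_1,a_2)$, and H2 gives
$Hf_n=\re\Psi-Hh_n$. Using H1 and H3 we obtain
\begin{equation*}
\|H_Tf_n\|\le2\|\Psi\|_{L^2(a_1,a_2)}\le2Me^{-\alpha n},\qquad\|f_n\|\le M.
\end{equation*}
The substitution $s=w(x)$ yields
\begin{equation*}
\|\X f_n\|^2=\int_{a_2}^{a_3-\mu}\frac{e^{-2nw}}{\sqrt P}\,dx
=\frac{K_-}{\pi}\int_{\bb}^{\alpha}e^{-2ns}\,ds
\ge\frac{K_-\,(1-e^{-2(\alpha-\bb)})}{2\pi n}\,e^{-2\bb n}.
\end{equation*}
With $L=\log(E/\delta)$, take $n=\lceil L/\alpha\rceil$ and $f=Ef_n/(2M)$. The
three claims follow from $L/\alpha\le n\le L/\alpha+1\le2L/\alpha$.
\end{proof}

\section{Appendix}

It remains to check the boundary behavior of the function (\ref{wdef}). This is
the usual Schwarz--Christoffel computation.

\begin{lemma}\label{lemma1}
The function $w$ has property H3.
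\end{lemma}

\begin{proof}
The integrand in (\ref{wdef}) is analytic for $\im t>0$ and continuous up to the
real line, except at the points $a_j$, where it is $O(|t-a_j|^{-1/2})$. So $w$ is
analytic in the open half-plane and continuous in the closed one. At infinity
$w'(z)=O(|z|^{-2})$. Integrating along the positive axis and along arcs $|z|=R$
shows that $w$ has a single finite limit as $z\to\infty$ with $\im z\ge0$. In
particular $w$ is bounded, and $w(-\infty)=w(+\infty)$.

If $x$ is real, $P(x)\neq0$, and exactly $k$ of the $a_j$ lie to the right of $x$,
then
\begin{equation*}
w'(x)=(-i)^k\,\frac{\pi}{K_-\sqrt{|P(x)|}}.
\end{equation*}
On the five intervals determined by the $a_j$, from left to right, the factor
$(-i)^k$ equals $1,\ i,\ -1,\ -i,\ 1$. Starting from $w(a_3)=0$, we find that
$\re w=0$ on $(a_3,a_4)$, and that $w$ is real and decreasing on $[a_2,a_3]$, with
$w(a_3-\mu)=\bb$ and $w(a_2)=\alpha$. Next, $\re w=\alpha$ on $(a_1,a_2)$, and
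$w(a_1)=\alpha-i\pi$ by the definition of $K_-$. Finally, $\im w$ is constant on
each of the two unbounded intervals. It equals $-\pi$ on the left one, and hence
on the right one too, because $w(-\infty)=w(+\infty)$.
\end{proof}

\end{document}
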